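\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=1in,bottom=1.5in,left=1in,right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pds}{{p_{\mathit d}}sin}
\newcommand{\Supp}{\supp(\mu)}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cb}{\widehat{\beta}_2}

\begin{document}

\title{High-Dimensional Menger-Type Curvatures\\ and Jones-Type Flatness:\\
A Short Proof via Edge Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lerman and
Whitehouse that bounds the Menger-type curvature of a $d$-regular
measure on a real separable Hilbert space by its Jones-type flatness.
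The polar sine of a simplex at a vertex is at most the sum of the
distances of its unit edge vectors from any $d$-dimensional subspace.
This turns the integral over simplices into an integral over single
edges, which obeys a contracting recursion in the scale. No
classification or interpolation of simplices is needed. The proof also
yields a pointwise form of the theorem, and it shows that for $d\geq3$
the bound by the discrete flatness holds without lower regularity.
\end{abstract}

\section{Introduction}
We reprove the main theorem of Lerman and Whitehouse~\cite{LW1}, which
controls a Menger-type curvature of a measure by the errors of its
multiscale least squares approximations. Together with the converse
in~\cite{LW2}, that theorem describes the uniformly rectifiable measures
of David and Semmes~\cite{DS91,DS93} in terms of curvature.

Let $H$ be a real separable Hilbert space and let $1\leq d<\dim(H)$ be an
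integer. Unless stated otherwise, $\mu$ is a $d$-regular Borel measure on
$H$ with regularity constant $C_\mu\geq1$. This means that its support
has more than one point and
\begin{equation}\label{eq:regular}
C_\mu^{-1}\cdot r^d\leq\mu(B(x,r))\leq C_\mu\cdot r^d
\quad\text{for } x\in\Supp \text{ and } 0<r\leq\diam(\Supp).
\end{equation}

For a simplex $X=(x_0,\ldots,x_{d+1})\in H^{d+2}$, the polar sine at
$x_i$ and the discrete Menger-type curvature are given by
$$
\pds_{x_i}(X)=\bigg\|\bigwedge_{j\neq i}\frac{x_j-x_i}{\|x_j-x_i\|}\bigg\|
\quad\text{and}\quad
c_d^2(X)=\frac{1}{d+2}\sum_{i=0}^{d+1}
\frac{\pds^2_{x_i}(X)}{\diam(X)^{d(d+1)}}\,.
$$
Here $\|v_1\wedge\cdots\wedge v_{d+1}\|$ is the volume of the
parallelotope with edges $v_1,\ldots,v_{d+1}$, and both quantities are
zero if two vertices coincide. For $d=1$ one recovers the classical
Menger curvature up to a bounded factor. The curvature of $\mu$ in a ball
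$Q$ is defined by
$$
c_d^2(\mu|_Q)=\int_{Q^{d+2}}c_d^2(X)\di\mu^{d+2}(X).
$$

The least squares error of $\mu$ in a ball $B=B(x,t)$ is
$$
\beta_2^2(B)=\beta_2^2(x,t)=\inf_{d\text{-planes }L}\,\int_B
\left(\frac{\dist(y,L)}{\diam(B)}\right)^2\frac{\mathrm{d}\mu(y)}{\mu(B)}\,,
$$
with $\beta_2(B)=0$ if $\mu(B)=0$. The Jones-type
flatness~\cite{Jo90,DS91} adds up these errors, either discretely or
continuously:
$$
J_d^{\mathcal D}(\mu|_Q)=\sum_{B\in\mathcal D(Q)}\beta_2^2(B)\cdot\mu(B),
\qquad
J_d(\mu|_Q)=\int_0^{\diam(Q)}\!\int_Q\beta_2^2(x,t)\di\mu(x)\frac{\mathrm{d}t}{t}\,.
$$
The multiresolution family $\mathcal D(Q)$ is recalled in
Subsection~\ref{sub:resolution}.

We begin with a case in which every ball of $\mathcal D(Q)$ can be
treated on its own, and only the upper bound in
equation~\eqref{eq:regular} is needed.

\begin{proposition}\label{prop:high}
Let $d\geq3$, and let $\mu$ be any Borel measure on $H$ with
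$\mu(B(x,r))\leq C_\mu\cdot r^d$ for all $x\in\Supp$ and $r>0$. Then, with
$C_0=C_0(d,C_\mu)$, every ball $Q\subseteq H$ satisfies
$$c_d^2(\mu|_Q)\leq C_0\cdot J_d^{\mathcal D}(\mu|_Q).$$
\end{proposition}

This statement fails for $d=1$ (see Appendix~\ref{app:lower}). By using
lower regularity to link consecutive scales, we obtain the full theorem
in all dimensions at once.

\begin{theorem}[Lerman and Whitehouse]\label{thm:main}
Let $d\geq1$ and let $\mu$ be $d$-regular. Then, with $C_1=C_1(d,C_\mu)$,
every ball $Q\subseteq H$ satisfies
\begin{equation}\label{eq:main-discrete}
c_d^2(\mu|_Q)\leq C_1\cdot J_d^{\mathcal D}(\mu|_Q)
\end{equation}
and
\begin{equation}\label{eq:main-continuous}
c_d^2(\mu|_Q)\leq C_1\cdot J_d(\mu|_{3\cdot Q}).
\end{equation}
\end{theorem}

Equation~\eqref{eq:main-discrete} is \cite[Theorem~1.1]{LW1}, after a
necessary correction of a rounding slip in the definition of
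$\mathcal D(Q)$ (see Remark~\ref{rem:rounding}).
Equation~\eqref{eq:main-continuous} is the form of the theorem quoted
in~\cite{LW2}, with $3\cdot Q$ in place of $6\cdot Q$. In particular, the
David--Semmes condition $J_d(\mu|_Q)\leq C\cdot\mu(Q)$ for balls centered
on $\Supp$ implies the Carleson-type estimate
$c_d^2(\mu|_Q)\leq C'\cdot\mu(Q)$ for the same balls.

The difficulty of the theorem lies in simplices with very short edges,
since the lengths of the edges at a vertex appear in the denominator of
the polar sine. For $d=1$ and the $\beta_\infty$ numbers, Jones dealt with
them by the triangle inequality for the sine
(see~\cite[Theorem~31]{Pa}). Lerman and Whitehouse sort such simplices by
scale and by number of long edges. They then replace each one by a chain
of well-scaled simplices, whose new vertices are drawn with the help of a
concentration inequality from~\cite{LWs}, and they integrate over the
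resulting augmented spaces. This occupies most of~\cite{LW1}, and we know
of no other proof for $d>1$. Kolasi\'nski~\cite{Ko} found a short argument
in $\mathbb R^n$ for a less singular curvature, in which the polar sine is
replaced by the smallest height divided by the diameter (see
also~\cite{Go}). As he points out, that curvature has no product of edge
lengths in its denominator, so the difficulty does not arise there.

Our proof has two steps. First, multilinearity bounds the polar sine by a
sum of terms that each involve a single edge, with no loss for
poorly-scaled simplices. All other vertices can then be integrated out.
What remains is the mean square distance of the directions
$(y-x)/\|y-x\|$, $y\in B(x,r)$, from a subspace. Second, we bound this
quantity by half of the same quantity at the next smaller scale, plus
least squares errors. A geometric series finishes the proof.

Several of the ingredients are known. The plan of proving a pointwise
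bound with planes through the base point, and then averaging over that
point (Lemma~\ref{lem:center}), is taken from~\cite{Ko}.
Lemma~\ref{lem:spread} is the familiar fact that a $d$-regular measure
cannot concentrate near a $(d-1)$-plane; compare \cite[Lemma~5.8]{DS91}
and the tube estimate of~\cite{LWs}. Lemma~\ref{lem:tilt} is a form of the
standard tilting estimate for approximating planes (see, e.g.,
\cite{ENV,FV}), and the summation of our recursion is the usual proof of a
discrete Hardy inequality. F\"assler and Violo~\cite{FV} treat a
different, two-point flatness coefficient along similar lines, using an
integrable kernel in high dimensions and tilting estimates in general. Our
contribution is the reduction of the curvature to single edges, which
makes these tools sufficient. We prove everything that we use.

\subsection{Organization of the Paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:geometry}
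contains three elementary geometric lemmas. Section~\ref{sec:high} proves
Proposition~\ref{prop:high}, which is not used afterwards.
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from a
pointwise estimate, and Section~\ref{sec:recursion} proves that estimate.
The appendix gives two examples concerning the statements and plays no
part in the proofs.

\section{Basic Notation and Definitions}\label{sec:notation}
Balls are closed and have finite positive radius, and
$\gamma\cdot B(x,r)=B(x,\gamma r)$. The letter $L$ stands for a $d$-plane,
that is, an affine subspace of dimension $d$. The letters $V$ and $W$ stand
for $d$-dimensional linear subspaces, and $P_V$ is the orthogonal
projection onto $V$. We write $f\lesssim g$ if $f\leq C\cdot g$ with
$C=C(d,C_\mu)$.

Since $H$ is separable, $\mu$ is carried by its support. The upper bound in
equation~\eqref{eq:regular} extends to all $r>0$. Hence $\mu$ has no atoms,
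and a ball of radius $r$ with arbitrary center has measure at most
$C_\mu(2r)^d$. By permuting the vertices we see that
\begin{equation}\label{eq:symmetry}
c_d^2(\mu|_Q)=\int_{Q^{d+2}}
\frac{\pds_{x_0}^2(X)}{\diam(X)^{d(d+1)}}\di\mu^{d+2}(X).
\end{equation}

\subsection{Multiscale Resolutions}\label{sub:resolution}
We fix any $\alpha_0\in(0,1/4]$ that depends only on $d$ and $C_\mu$. The
value used in~\cite{LW1} is one such choice. For each $n\in\mathbb Z$, let
$\mathcal B_n$ be a countable family of balls of radius $4\alpha_0^n$,
centered on $\Supp$, such that
\begin{equation}\label{eq:cover}
\Supp\subseteq\bigcup_{B\in\mathcal B_n}\tfrac34\cdot B .
\end{equation}
The families of~\cite{LW1} have this property. Indeed, there the balls
$\frac14\cdot B$ form a maximal disjoint subfamily of a cover of $\Supp$ by
balls of radius $\alpha_0^n$, so each point of $\Supp$ is within
$3\alpha_0^n$ of one of their centers.

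Given a ball $Q$, let $\mathcal B_n(Q)$ consist of the balls of
$\mathcal B_n$ that meet $Q$, and set
$$
m(Q)=\left\lfloor\frac{\ln(\diam(Q))}{\ln(\alpha_0)}\right\rfloor,
\qquad
\mathcal D(Q)=\bigcup_{n\geq m(Q)}\mathcal B_n(Q).
$$
Thus $\alpha_0^{m(Q)}$ is the smallest power of $\alpha_0$ that is at least
$\diam(Q)$.

\begin{remark}\label{rem:rounding}
The arXiv text of~\cite{LW1} defines $m(Q)$ with a ceiling. The proof given
there needs the floor, since it only sums over simplices with
$\max_i\|x_i-x_0\|\leq\alpha_0^{m(Q)}$. With the ceiling,
equation~\eqref{eq:main-discrete} is false (see
Appendix~\ref{app:rounding}). Equation~\eqref{eq:any-m} below bounds the
integral over those simplices under either convention.
\end{remark}

\subsection{Centered Least Squares Errors}
For $x\in H$ and $r>0$ we measure approximation by planes through $x$ with
$$
\cb^2(x,r,V)=\frac1{r^{d+2}}\int_{B(x,r)}\dist^2(y-x,V)\di\mu(y)
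\quad\text{and}\quad
\cb^2(x,r)=\inf_V\,\cb^2(x,r,V).
$$
The latter is an infimum of upper semicontinuous functions of $x$, so it is
Borel. We also note that if $V$ is parallel to $L$, then for all $x,y\in H$
\begin{equation}\label{eq:parallel}
\dist^2(y-x,V)\leq2\dist^2(x,L)+2\dist^2(y,L).
\end{equation}

\begin{lemma}\label{lem:center}
If $z\in H$ and $0<r<s\leq4r$, then
$$
\int_{B(z,s-r)}\cb^2(x,r)\di\mu(x)\lesssim\beta_2^2(z,s)\cdot\mu(B(z,s)).
$$
\end{lemma}
\begin{proof}
Fix $L$ and integrate equation~\eqref{eq:parallel} over the symmetric set
of pairs $x,y\in B(z,s)$ with $\|x-y\|\leq r$. This bounds the LHS by
$r^{-d-2}\cdot4C_\mu r^d\int_{B(z,s)}\dist^2(x,L)\di\mu(x)$. Now take the
infimum over $L$.
\end{proof}

\section{Polar Sines, Edge Directions, and Planes}\label{sec:geometry}

\subsection{Bounding the Polar Sine by Edge Directions}
The following inequality holds however much the lengths of the edges
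differ.

\begin{lemma}\label{lem:wedge}
If $X\in H^{d+2}$ has distinct vertices, then for every $V$
$$
\pds_{x_0}^2(X)\leq(d+1)\sum_{i=1}^{d+1}
\frac{\dist^2(x_i-x_0,V)}{\|x_i-x_0\|^2}\,.
$$
\end{lemma}
\begin{proof}
Let $u_i=(x_i-x_0)/\|x_i-x_0\|$ and $v_i=P_Vu_i$. Since $\dim(V)=d$, we have
$v_1\wedge\cdots\wedge v_{d+1}=0$, and telescoping gives
$$
u_1\wedge\cdots\wedge u_{d+1}=\sum_{i=1}^{d+1}
v_1\wedge\cdots\wedge v_{i-1}\wedge(u_i-v_i)\wedge
u_{i+1}\wedge\cdots\wedge u_{d+1}.
$$
The volume of a parallelotope is at most the product of its edge lengths,
so the $i^{\text{th}}$ term has norm at most $\|u_i-v_i\|=\dist(u_i,V)$.
The triangle and Cauchy--Schwarz inequalities conclude the proof.
\end{proof}

\subsection{Changing the Approximating Plane}
We first show that $\mu$ is spread out in $d$ directions. We then deduce
that two planes which both fit $\mu$ well are nearly parallel.

\begin{lemma}\label{lem:spread}
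If $x\in\Supp$, $0<r\leq\diam(\Supp)$, and $U$ is a linear subspace of
dimension $d-1$, then
$$
r^{d+2}\lesssim\int_{B(x,r)}\dist^2(y-x,U)\di\mu(y).
$$
\end{lemma}
\begin{proof}
Translate so that $x=0$, and let $\delta=(2\cdot12^d\cdot C_\mu^2)^{-1}$.
Cover the $(d-1)$-dimensional ball $U\cap B(0,r)$ by at most
$(3/\delta)^{d-1}$ balls of radius $\delta r$. The doubled balls cover
$\{y\in B(0,r):\dist(y,U)\leq\delta r\}$, so this set has measure at most
$$
(3/\delta)^{d-1}\cdot C_\mu(4\delta r)^d\leq\frac{r^d}{2C_\mu}\,.
$$
By equation~\eqref{eq:regular}, the rest of $B(0,r)$ has measure at least
$r^d/(2C_\mu)$, and there the integrand exceeds $\delta^2r^2$.
\end{proof}

\begin{lemma}\label{lem:tilt}
There is a constant $C_2=C_2(d,C_\mu)$ such that for all $x\in\Supp$,
$0<r\leq\diam(\Supp)$, all $V$ and $W$, and all unit vectors $u\in H$
$$
\dist^2(u,V)\leq2\dist^2(u,W)+C_2\cdot\left(\cb^2(x,r,V)+\cb^2(x,r,W)\right).
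$$
\end{lemma}
\begin{proof}
We may assume that $x=0$ and $u\notin V$. Let $e$ be the unit vector in the
direction of $u-P_Vu$, and let $w=P_We$. For every $y\in H$,
\begin{equation}\label{eq:normal}
|\langle y,e\rangle|\leq\dist(y,V)\quad\text{and}\quad
|\langle y,e\rangle-\langle y,w\rangle|
=|\langle y-P_Wy,e\rangle|\leq\dist(y,W).
\end{equation}
In particular, $\dist(u,V)=\langle u,e\rangle\leq\dist(u,W)+\|w\|$. It thus
suffices to show that $\|w\|^2\lesssim\cb^2(0,r,V)+\cb^2(0,r,W)$.

If $w\neq0$, then $U=W\cap w^\perp$ has dimension $d-1$. Pythagoras'
theorem, equation~\eqref{eq:normal}, and the bound $\|w\|\leq1$ give
$$
\|w\|^2\dist^2(y,U)=\|w\|^2\dist^2(y,W)+\langle y,w\rangle^2
\leq2\dist^2(y,V)+3\dist^2(y,W).
$$
Integrate this over $B(0,r)$ and apply Lemma~\ref{lem:spread} to the LHS.
\end{proof}

\section{Proof of Proposition~\ref{prop:high}}\label{sec:high}
Let $X$ have distinct vertices in $Q\cap\Supp$. Then
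$\alpha_0^{n+1}<\diam(X)\leq\alpha_0^n$ for some $n\geq m(Q)$, and by
equation~\eqref{eq:cover} we have $X\in B^{d+2}$ for some
$B\in\mathcal B_n(Q)$. Equation~\eqref{eq:symmetry} therefore implies that
\begin{equation}\label{eq:by-balls}
c_d^2(\mu|_Q)\lesssim\sum_{B\in\mathcal D(Q)}\frac1{\diam(B)^{d(d+1)}}
\int_{B^{d+2}}\pds^2_{x_0}(X)\di\mu^{d+2}(X).
\end{equation}
Fix $B\in\mathcal D(Q)$ and let $t=\diam(B)$. Since $d\geq3$, every
$x\in B\cap\Supp$ satisfies
$$
\int_B\frac{\mathrm{d}\mu(y)}{\|x-y\|^2}
\leq\sum_{j\geq0}\frac{C_\mu(2^{-j}t)^d}{(2^{-j-1}t)^2}\lesssim t^{d-2}.
$$
Hence, for any $L$, Lemma~\ref{lem:wedge} and equation~\eqref{eq:parallel}
bound the integral in equation~\eqref{eq:by-balls} by a constant times
$$
\mu(B)^d\int_B\int_B\frac{\dist^2(x,L)+\dist^2(y,L)}{\|x-y\|^2}
\di\mu(y)\di\mu(x)
\lesssim t^{d(d+1)}\int_B\frac{\dist^2(x,L)}{t^2}\di\mu(x).
$$
The infimum of the last integral over $L$ is $\beta_2^2(B)\cdot\mu(B)$.\qed

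\section{Reduction of Theorem~\ref{thm:main}}\label{sec:reduction}
We return to an arbitrary $d\geq1$ and a $d$-regular measure $\mu$. Freezing
the vertex $x_0=x$ of $X=(x_0,\ldots,x_{d+1})$, we set
$$
K(x,t)=\int_{B(x,t)^{d+1}}\frac{\pds^2_{x_0}(X)}{\diam(X)^{d(d+1)}}
\di\mu(x_1)\cdots\di\mu(x_{d+1}).
$$
By equation~\eqref{eq:symmetry},
\begin{equation}\label{eq:freeze}
c_d^2(\mu|_Q)\leq\int_QK(x,t)\di\mu(x)
\quad\text{whenever } t\geq\diam(Q\cap\Supp).
\end{equation}
Both parts of Theorem~\ref{thm:main} follow by integrating the next
estimate.

\begin{proposition}\label{prop:pointwise}
If $x\in\Supp$ and $t>0$, then
$$
K(x,t)\lesssim\sum_{k\geq0}\cb^2(x,\alpha_0^k\,t).
$$
\end{proposition}

\subsection{The Discrete Flatness}
We apply Proposition~\ref{prop:pointwise}, equation~\eqref{eq:cover}, and
then Lemma~\ref{lem:center} with $r=\alpha_0^n$ and $s=4r$. For every
$m\in\mathbb Z$ this gives
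\begin{equation}\label{eq:any-m}
\begin{split}
\int_QK(x,\alpha_0^m)\di\mu(x)
&\lesssim\sum_{n\geq m}\,\sum_{B\in\mathcal B_n(Q)}
\int_{\frac34\cdot B}\cb^2(x,\alpha_0^n)\di\mu(x)\\
&\lesssim\sum_{n\geq m}\,\sum_{B\in\mathcal B_n(Q)}\beta_2^2(B)\cdot\mu(B).
\end{split}
\end{equation}
Taking $m=m(Q)$ and using equation~\eqref{eq:freeze}, we obtain
equation~\eqref{eq:main-discrete}.

\subsection{The Continuous Flatness}
Let $t=\min\{\diam(Q),\diam(\Supp)\}$, $0<r\leq t$, and $2r\leq s\leq3r$.
For $x\in Q\cap\Supp$, the ball $B(x,r)$ lies in $3\cdot Q$ and has measure
at least $r^d/C_\mu$. By Fubini's Theorem and Lemma~\ref{lem:center},
$$
\int_Q\cb^2(x,r)\di\mu(x)
\leq\frac{C_\mu}{r^d}\int_{3\cdot Q}\int_{B(z,r)}\cb^2(x,r)\di\mu(x)\di\mu(z)
\lesssim\int_{3\cdot Q}\beta_2^2(z,s)\di\mu(z).
$$
We integrate this against $\mathrm{d}s/s$ over $[2r,3r]$ and sum over
$r=\alpha_0^k\,t$, $k\geq0$. These intervals are disjoint and lie in
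$(0,\diam(3\cdot Q)]$, so
$$
\sum_{k\geq0}\int_Q\cb^2(x,\alpha_0^k\,t)\di\mu(x)\lesssim J_d(\mu|_{3\cdot Q}).
$$
Equation~\eqref{eq:freeze} and Proposition~\ref{prop:pointwise} now give
equation~\eqref{eq:main-continuous}.

\section{Proof of Proposition~\ref{prop:pointwise} via a Contracting Recursion}
\label{sec:recursion}
Translate so that $x=0$. If $\alpha_0t>\diam(\Supp)$, then replacing $t$ by
$\alpha_0t$ leaves $K(0,t)$ unchanged and does not increase the RHS. After
finitely many such steps we may assume that $\alpha_0t\leq\diam(\Supp)$.

For $k\geq0$, let $r_k=\alpha_0^k\,t$ and $B_k=B(0,r_k)$, and choose an
arbitrary $d$-dimensional subspace $V_k$. Define
$$
a_k=\frac1{r_k^d}\int_{B_k}\frac{\dist^2(y,V_k)}{\|y\|^2}\di\mu(y)
\quad\text{and}\quad
b_k=\frac1{r_k^d}\int_{B_k}\frac{\dist^2(y,V_k)}{r_k^2}\di\mu(y).
$$
Thus $a_k\leq C_\mu$ and $b_k=\cb^2(0,r_k,V_k)$.

We first bound $K(0,t)$ by the numbers $a_k$. If
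$r_{k+1}<\max_i\|x_i\|\leq r_k$, then all vertices of
$X=(0,x_1,\ldots,x_{d+1})$ lie in $B_k$ and $\diam(X)>r_{k+1}$. To these
simplices we apply Lemma~\ref{lem:wedge} with $V=V_k$. Each of the resulting
$d+1$ terms depends on a single vertex, and integrating out the other $d$
vertices yields
\begin{equation}\label{eq:K-by-a}
K(0,t)\leq\sum_{k\geq0}
\frac{(d+1)^2\cdot\mu(B_k)^d\cdot r_k^d\cdot a_k}{r_{k+1}^{d(d+1)}}
\lesssim\sum_{k\geq0}a_k.
\end{equation}

Next we split the integral defining $a_k$ in two. On
$B_k\setminus B_{k+1}$ we have $\|y\|>\alpha_0r_k$, so this region
contributes at most $\alpha_0^{-2}b_k$. On $B_{k+1}$ we apply
Lemma~\ref{lem:tilt} with $u=y/\|y\|$, $r=r_{k+1}$, $V=V_k$, and
$W=V_{k+1}$. Since $\cb^2(0,r_{k+1},V_k)\leq\alpha_0^{-d-2}b_k$, this region
contributes at most
$$
2\alpha_0^d\cdot a_{k+1}
+C_\mu\alpha_0^d\cdot C_2\cdot\left(\alpha_0^{-d-2}b_k+b_{k+1}\right).
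$$
As $\alpha_0\leq1/4$, there is a constant $C_3=C_3(d,C_\mu)$ such that
\begin{equation}\label{eq:recursion}
a_k\leq\tfrac12\cdot a_{k+1}+C_3\cdot(b_k+b_{k+1})\quad\text{for all }k\geq0.
\end{equation}

The sequence $(a_k)$ is bounded, so iterating equation~\eqref{eq:recursion}
gives
$$
a_k\leq C_3\sum_{j\geq0}2^{-j}(b_{k+j}+b_{k+j+1}),
\quad\text{and hence}\quad
\sum_{k\geq0}a_k\leq4C_3\sum_{k\geq0}b_k.
$$
Together with equation~\eqref{eq:K-by-a}, this shows that
$K(0,t)\lesssim\sum_{k\geq0}\cb^2(0,r_k,V_k)$. The subspaces $V_k$ were
chosen independently of one another, so we may take the infimum over each
of them. This proves Proposition~\ref{prop:pointwise}, and with it
Theorem~\ref{thm:main}.\qed

\appendix
\section{Appendix}

\subsection{The Rounding in the Definition of $m(Q)$}\label{app:rounding}
Let $\mu$ be $d$-dimensional Lebesgue measure on the union of two parallel
$d$-planes at distance $2/3$. This measure is $d$-regular. Let $Q$ be the
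ball of diameter $5/6$ centered at the midpoint of a shortest segment
between the planes. It meets each plane in a $d$-dimensional disk of radius
$1/4$. Almost every simplex with $d+1$ vertices in one disk and one vertex
in the other is non-degenerate, so $c_d^2(\mu|_Q)>0$.

The value of $\alpha_0$ in~\cite{LW1} is at most $1/16$ for this measure.
Indeed, for $d=1$ it is $1/(4C_\mu^2)$, and here $C_\mu\geq2$. For $d>1$ it
is $1/(2C_{\mathrm p}^2)$ with a constant $C_{\mathrm p}>3$. Rounding up
would give $m(Q)=1$, so every ball of $\mathcal D(Q)$ would have diameter at
most $8\alpha_0\leq1/2$ and would meet only one of the planes. We would then
have $J_d^{\mathcal D}(\mu|_Q)=0$.

\subsection{Lower Regularity Is Needed When $d=1$}\label{app:lower}
For $0<\epsilon<1$, let $\mu$ be length measure on the union of the segments
$[1,2]\times\{0\}$ and $\{0\}\times[0,\epsilon]$ in $\mathbb R^2$, and let
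$Q=B(0,2)$. The upper bound $\mu(B(x,r))\leq4r$ holds for every $\epsilon$.
If $x_0\neq x_1$ lie on the short segment and $x_2$ lies on the long one,
then the sine at $x_0$ is at least $1/\sqrt2$ and $\diam(X)\leq\sqrt5$. By
equation~\eqref{eq:symmetry}, $c_1^2(\mu|_Q)\geq\epsilon^2/10$.

Now take $\mathcal B_n$ as in~\cite{LW1}, so that the balls
$\frac14\cdot B$ of each generation are disjoint. A ball with
$\beta_2(B)>0$ meets both segments and so has diameter at least $1$. The
number of such balls in $\mathcal D(Q)$ is bounded independently of
$\epsilon$, and testing with the horizontal axis gives
$\beta_2^2(B)\cdot\mu(B)\leq\epsilon^3$ for each of them. Thus
$J_1^{\mathcal D}(\mu|_Q)\lesssim\epsilon^3$, and
Proposition~\ref{prop:high} does not extend to $d=1$.

\end{document}
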